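\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Example}[Def]{Example}
\newtheorem{Step}{Step}
\newenvironment{Exa}{\begin{Example}\rm}{\end{Example}}

\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\reg}{{\rm reg}}

\title{Flatness of Fano fibrations over singular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A conic fibration with Gorenstein total space is shown to be flat exactly
over the Gorenstein points of its base. Hence every conic fibration with
factorial total space is flat. This extends a theorem of Cutkosky to all
dimensions and answers a question of Romano. With a factorial total space,
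flatness also holds for equidimensional fibrations in quadrics and in
del Pezzo surfaces of degree at most two. It fails for cubics.
\end{abstract}

\section{Introduction.}

By theorems of Mori \cite{Mori} and Ando \cite{Ando}, an elementary
$K$-negative contraction of fibre type of a projective manifold, all of whose
fibres are curves, is a conic bundle over a smooth base. Andreatta, Ballico
and Wi\'sniewski \cite{ABW} obtained the analogue for quadrics. It has
recently been proved that normal finite images of smooth complex varieties
have quotient singularities (\cite{Liu}, \cite{Xu}), and Liu deduces that
every equidimensional Fano fibration of a smooth variety has a smooth base
(\cite{Liu}, Corollary 1.11). All these maps are therefore flat.

Once the total space is singular, the base may be singular too, and flatness
no longer follows from a count of dimensions. For threefolds there is the
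theorem of Cutkosky (\cite{Cutkosky}, Theorem 7): an elementary $K$-negative
contraction of a terminal factorial threefold onto a surface is flat, and the
surface is smooth. In higher dimension the base need not be smooth, and the
question of flatness was taken up by Romano \cite{Romano}. She proves that a
conic fibration is flat over a point if and only if the fibre has
anticanonical degree two. She constructs non-flat examples with Gorenstein,
terminal and ${\bf Q}$-factorial total space in every dimension at least four,
and asks whether flatness holds when the total space is factorial
(\cite{Romano}, Question 6.5).

We shall answer this question in the affirmative, without assuming that the
contraction is elementary or that the singularities are terminal (Theorem
\ref{factorial}). The reason is that a fibration in conics or quadrics with
Gorenstein total space has just one obstruction to flatness, namely the
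canonical module of the base (Theorem \ref{quadric}).

We then ask how far the answer extends to other Fano fibres. Over a Gorenstein
base, the failure of flatness in a fibre can never be confined to points and
curves (Theorem \ref{purity}). From this we obtain flatness for factorial
del Pezzo fibrations of degree one and two (Theorem \ref{delpezzo}). Finally
we construct non-flat factorial fibrations in cubics (Theorem \ref{cubic}).
They show that neither the result on quadrics nor the one on del Pezzo
surfaces can be taken a step further.

\section{Statement of results.}

All varieties are complex, irreducible and quasi-projective, and points are
closed points. A normal variety is {\it factorial} if all its Weil divisors
are Cartier. This is a condition on the algebraic local rings, and it does
not pass to the analytic ones. We write $X_y$ for the scheme-theoretic fibre
over $y$.

\begin{Def}
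A {\bf Gorenstein fibration} of relative dimension $r\geq1$ is a surjective
projective morphism $f:X\to Y$ of normal varieties such that
\begin{enumerate}
\item $X$ is Gorenstein and has klt singularities,
\item $-K_X$ is $f$-ample,
\item all fibres are connected and of dimension $r$.
\end{enumerate}
It is a {\bf quadric fibration} if there is an $f$-ample line bundle $L$ such
that $\omega_X\otimes L^r$ is the pull-back of a line bundle on $Y$.
\end{Def}

For $r=1$ the last condition always holds, with $L=\omega_X^{-1}$. A factorial
klt variety is Gorenstein, since klt singularities are Cohen--Macaulay. Thus
the maps in Romano's question are quadric fibrations.

The base of a Gorenstein fibration is Cohen--Macaulay (Lemma
\ref{projection}). Let
$$t(y)=\dim_\CC\ \omega_Y\otimes\CC(y)$$
be its Cohen--Macaulay type at $y$, so that $t(y)=1$ exactly at the Gorenstein
points.

\begin{Thm}
\label{quadric}
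Let $f:X\to Y$ be a quadric fibration of relative dimension $r$ and let
$y\in Y$. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is flat at every point of $X_y$,
\item $f$ is flat at some point of $X_y$,
\item $Y$ is Gorenstein at $y$,
\item $X\times_YX$ is reduced over a neighbourhood of $y$.
\end{enumerate}
If they hold, then near $y$ the sheaf $f_*L$ is locally free of rank $r+2$ and
$X$ is a divisor of relative degree two in $\PP(f_*L)$. If they fail, then
$X_y$ is the first infinitesimal neighbourhood of a linear $\PP^r$ in
$\PP^{r+t(y)}$. In both cases
$$L^r\cdot[X_y]=1+t(y).$$
\end{Thm}

Condition 4 is a flatness test of the kind introduced for regular bases by
Auslander \cite{Auslander} and Vasconcelos \cite{Vasconcelos}. Here the base
is singular, and the second fibred power suffices whatever its dimension. For
$r=1$, the degree formula is close to Van den Bergh's description of the
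multiplicities of a one-dimensional fibre by numbers of generators of first
direct images (\cite{VdB}, \S3.5).

\begin{Exa}
The following is a local form of the examples in \cite{Romano}. Let an
involution act by $-1$ on $\CC^d$ and nontrivially on $\PP^1$, and consider
$$X=(\CC^d\times\PP^1)/\pm\ \longrightarrow\ Y=\CC^d/\pm\ .$$
For odd $d\geq3$, the variety $X$ is Gorenstein and $\omega_Y$ is minimally
generated at the origin by the $d$ forms $z_i\,dz_1\wedge\dots\wedge dz_d$.
The special fibre therefore has anticanonical degree $d+1$, as computed in
\cite{Romano}. For $d=2$ the base is Gorenstein, but $X$ is not, and the map
is not flat. So the Gorenstein hypothesis on $X$ is needed.
\end{Exa}

The case $r=1$ of the next theorem answers Romano's question.

\begin{Thm}
\label{factorial}
A quadric fibration with factorial total space is flat. In particular, if $X$
is a factorial klt variety and $f:X\to Y$ is a $K_X$-negative contraction of
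fibre type with one-dimensional fibres, then $f$ is a flat family of plane
conics.
\end{Thm}

For other fibres, a Gorenstein base does not guarantee flatness. It does
restrict the set where flatness fails.

\begin{Thm}
\label{purity}
Let $f:X\to Y$ be a Gorenstein fibration, and suppose that $Y$ is Gorenstein
at $y$. Then the set of points of $X_y$ at which $f$ is not flat is either
empty or of dimension at least two.
\end{Thm}

If $r=2$, the general fibre is a del Pezzo surface with at most Du Val
singularities. The self-intersection of its canonical class is called the
{\it degree} of $f$.

\begin{Thm}
\label{delpezzo}
Let $f:X\to Y$ be a Gorenstein fibration of relative dimension two and of
degree at most two. If $X$ or $Y$ is factorial, then $f$ is flat.
\end{Thm}

The next example shows that the bound in Theorem \ref{purity} is attained, and
that a Gorenstein base would not be enough in Theorem \ref{delpezzo}.

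\begin{Exa}
Let $S\subset\PP(1,1,1,2)$ be the surface $w^2=x^4+u_1^4+u_2^4$. The involution
changing the signs of $x$ and $w$ has four fixed points on $S$. Put
$X=(\CC^2\times S)/\pm$ and $Y=\CC^2/\pm$. The singular points of $X$ are of
type $\frac12(1,1,1,1)$, so $X\to Y$ is a Gorenstein fibration of degree two
over a Gorenstein base. It is not flat at any point of the special fibre,
because $X$ is smooth at the general point of that fibre while $Y$ is
singular.
\end{Exa}

\begin{Thm}
\label{cubic}
For every $r\geq2$ there is a Gorenstein fibration $f:X\to Y$ of relative
dimension $r$ over a projective surface such that
\begin{enumerate}
\item $X$ is factorial and terminal, and the Picard numbers satisfy
$\rho(X)=\rho(Y)+1$,
\item the general fibre is a smooth cubic hypersurface, and
$\omega_X\otimes L^{r-1}$ is a pull-back from $Y$ for some $f$-ample line
bundle $L$,
\item $f$ is not flat.
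\end{enumerate}
\end{Thm}

For $r=2$ the total space is a fourfold with isolated singularities. No example
with factorial total space has smaller dimension: it would have $r=1$ or a
base of dimension at most one, and would then be flat.

\section{Finite projections and direct images.}

In this section $f:X\to Y$ is a Gorenstein fibration of relative dimension $r$.
We use two standard theorems (\cite{KMM}, Theorems 1-2-5 and 3-1-1). By
Kawamata--Viehweg vanishing, $R^if_*M=0$ for $i>0$ whenever $M$ is a line bundle
with $M\otimes\omega_X^{-1}$ $f$-ample. By the base point free theorem, all
sufficiently high powers of an $f$-nef line bundle are $f$-generated. As
$f_*\cO_X=\cO_Y$, the second theorem implies that a line bundle which is
numerically trivial on the fibres is a pull-back from $Y$.

\begin{Lem}
\label{projection}
Let $M$ be an $f$-ample line bundle which is $f$-generated along $X_y$. After
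shrinking $Y$ around $y$, there is a finite surjective $Y$-morphism
$$g:X\to Y\times\PP^r\qquad\mbox{with}\qquad g^*\cO(1)\cong M.$$
Moreover, $Y$ is Cohen--Macaulay.
\end{Lem}

\proofof{Lemma \ref{projection}}
Take $Y$ affine. Since $\dim X_y=r$, there are $r+1$ sections of $M$ without a
common zero on $X_y$. By properness they have no common zero at all, once $Y$ is
shrunk. The resulting map $g$ is finite because $M$ is $f$-ample, and
surjective because the dimensions agree. The trace makes $\cO_{Y\times\PP^r}$ a
direct summand of the Cohen--Macaulay sheaf $g_*\cO_X$, so $Y$ is
Cohen--Macaulay at $y$. This applies to every $y$, with $M$ a power of
$\omega_X^{-1}$.
\eop

\begin{Lem}
\label{images}
We have $Rf_*\cO_X=\cO_Y$ and $Rf_*\omega_X\cong\omega_Y[-r]$. Also
$R^if_*\omega_X^{-1}=0$ for $i>0$.
\end{Lem}

\proofof{Lemma \ref{images}}
The first and last statements follow from the vanishing theorem. Grothendieck
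duality, applied to the first, gives
$Rf_*\omega_X[\dim X]\cong\omega_Y[\dim Y]$, since both varieties are
Cohen--Macaulay.
\eop

For conic fibrations, the next fact is noted in \cite{Romano}, Lemma 6.4.

\begin{Lem}
\label{base}
If $X$ is factorial, then $Y$ is factorial. If $Y$ is factorial, then it is
Gorenstein.
\end{Lem}

\proofof{Lemma \ref{base}}
Let $D$ be a Weil divisor on $Y$. The complement of $f^{-1}(Y_\reg)$ has
codimension at least two, so $f^*D$ is a well defined Weil divisor. It is Cartier
by assumption. The question is local, so we may choose $g$ as in Lemma
\ref{projection}. Let $e$ be its degree.

The divisor $f^*D$ is principal on a neighbourhood of any fibre of $g$. Taking
the norm of an equation, we see that $g_*f^*D=e\,(D\times\PP^r)$ is Cartier.
Hence $eD$ is Cartier, and $f^*D$ is numerically trivial on the fibres of $f$.
Therefore $\cO_X(f^*D)\cong f^*N$ for a line bundle $N$ on $Y$. The reflexive
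sheaves $\cO_Y(D)$ and $N$ are isomorphic on $Y_\reg$, hence on $Y$, and $D$ is
Cartier.

The second statement holds because $Y$ is Cohen--Macaulay.
\eop

\section{Fibrations in quadrics.}

We shall use the following theorem of Andreatta and Wi\'sniewski (\cite{AW},
Theorem 5.1).

\medskip

\noindent{\bf Relative Freeness Theorem. }{\it Let $f:X\to Y$ be a surjective
projective morphism with connected fibres from a klt variety to a normal affine
variety. Let $L$ be an $f$-ample line bundle such that $K_X+rL$ is trivial. If
$\dim X_y<r+1$, then $L$ is generated by global sections at every point of
$X_y$.}

\medskip

\noindent Theorem \ref{quadric} will be read off from the next proposition.

\begin{Prop}
\label{double}
Let $f:X\to Y$ be a quadric fibration and let $q:Y\times\PP^r\to Y$ be the
projection. After shrinking $Y$ around a given point, there is a finite
$Y$-morphism $g:X\to Y\times\PP^r$ of degree two with $g^*\cO(1)\cong L$ and
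$$g_*\cO_X=\cO\oplus Q,\qquad Q\cong q^*\omega_Y\otimes\cO(-1),\qquad
Q\cdot Q\subset\cO.$$
\end{Prop}

\proofof{Proposition \ref{double}}
We may assume that $Y$ is affine and $\omega_X\cong L^{-r}$. The Relative
Freeness Theorem and Lemma \ref{projection} give a finite map $g$ with
$g^*\cO(1)\cong L$. Write $g_*\cO_X=\cO\oplus Q$, where $Q$ is the kernel of the
trace.

For $1\leq j\leq r-1$ we have $Rf_*L^{-j}=0$. Indeed, the higher direct images
vanish since $L^{-j}\otimes\omega_X^{-1}\cong L^{r-j}$ is $f$-ample, and
$f_*L^{-j}$ is torsion-free of rank zero. Together with Lemma \ref{images}, this
gives
$$Rq_*Q(-j)=0\quad(0\leq j\leq r-1),\qquad Rq_*Q(-r)\cong\omega_Y[-r].$$

We now use the familiar argument of Beilinson. Put $N=Rq_*Q(1)$ and let $C$ be
the cone of $q^*N\to Q(1)$. Then $Rq_*C(-j)=0$ for $0\leq j\leq r$. The Koszul
complex of the coordinates of $\PP^r$ relates any $r+2$ consecutive twists, so
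$Rq_*C(m)=0$ for all $m$. Taking $m$ large, we find $C=0$. Since $q$ is
faithfully flat, $N$ is a sheaf and $Q\cong q^*N\otimes\cO(-1)$. Finally,
$$\omega_Y[-r]\cong Rq_*Q(-r)\cong N\otimes Rq_*\cO(-r-1)\cong N[-r].$$
Thus $N\cong\omega_Y$. In particular $g$ has degree two. So $Q$ is the
anti-invariant part of $g_*\cO_X$ under the Galois involution, and
$Q\cdot Q\subset\cO$.
\eop

\proofof{Theorem \ref{quadric}}
Condition 1 implies 2 trivially. Condition 2 implies 3, since the Gorenstein
property descends along flat local homomorphisms.

Assume 3. Near $y$ we have $Q\cong\cO(-1)$. Hence $g$ is flat, and so is $f$. The
multiplication $Q\otimes Q\to\cO$ is given by a quadratic form
$\varphi(u_0,\dots,u_r)$ with coefficients in $\cO(Y)$. Then $X$ is the
hypersurface $z^2=\varphi(u)$ in $Y\times\PP^{r+1}$, and $u_0,\dots,u_r,z$ form a
basis of $f_*L$. This proves 1 and the description of $X$.

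Condition 1 implies 4, because $X\times_YX$ is then flat over a neighbourhood of
$y$ and has reduced generic fibre.

Suppose that 3 fails, so that $t=t(y)\geq2$. We show that 4 fails too, by
antisymmetrizing as in \cite{Auslander}. Let $a,b$ be part of a minimal system of
generators of $\omega_{Y,y}$. The element
$$s=a\otimes b-b\otimes a\in\omega_{Y,y}\otimes\omega_{Y,y}$$
is nonzero modulo the maximal ideal. It is a torsion element, since $\omega_Y$ has
rank one. The direct image of $\cO_{X\times_YX}$ on $Y\times\PP^r\times\PP^r$ is
the algebra $(\cO\oplus Q_1)\otimes(\cO\oplus Q_2)$, where $Q_1,Q_2$ are the two
pull-backs of $Q$. Near a point over $y$, we may regard $s$ as a nonzero section
of $Q_1\otimes Q_2$. Its square is a torsion section of $\cO$, hence zero. So
$X\times_YX$ is not reduced, and the four conditions are equivalent.

It remains to describe the fibre. For any $t$ we have
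$$g_*\cO_{X_y}=\cO_{\PP^r}\oplus\cO_{\PP^r}(-1)^{\oplus t},$$
which gives the formula for the degree. Let $t\geq2$. If the product of two local
sections of $Q$ were a unit at a point over $y$, multiplication by one of them
would map $Q$ onto $\cO$ there. As $Q$ is torsion-free of rank one, it would be
free at that point, contrary to $t\geq2$. Hence the second summand above has
square zero. This is the algebra of the first infinitesimal neighbourhood of
$\PP^r$ in $\PP^{r+t}$.
\eop

Theorem \ref{factorial} follows from Theorem \ref{quadric} and Lemma \ref{base}.

\section{The non-flat locus.}

The argument in this section does not use the Relative Freeness Theorem. For
$r=1$ it gives a second proof of the flatness asserted in Theorem
\ref{factorial}.

\proofof{Theorem \ref{purity}}
Let $W\subset X_y$ be the closed set in question, and suppose that $\dim W\leq1$.
We may take $Y$ affine with $\omega_Y\cong\cO_Y$. Consider the complex
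$C=Lf^*\CC(y)$ and its cohomology sheaves
$$T_j={\cal H}^{-j}(C)={\cal T}or_j^{\cO_Y}(\cO_X,\CC(y)).$$
They are coherent sheaves on $X_y$. We have $T_0=\cO_{X_y}$, and $T_j$ is
supported in $W$ for $j\geq1$. By the local criterion for flatness, it is enough
to show that $T_1=0$.

Let $M$ be $\cO_X$ or $\omega_X$. The projection formula and Lemma \ref{images}
give
$$R\Gamma(X,C)\cong\CC,\qquad R\Gamma(X,C\otimes\omega_X)\cong\CC[-r].$$
There is a spectral sequence
$$E_2^{p,-j}=H^p(X_y,T_j\otimes M)\ \Longrightarrow\ H^{p-j}(X,C\otimes M),$$
which converges because $0\leq p\leq r$. A differential leaving a term with
$p,j\geq0$ arrives at a term with $p\geq2$ and $j\geq1$. All such terms vanish,
as $\dim W\leq1$. So the spectral sequence degenerates.

In total degree $-1$ the limit is zero, and therefore $H^0(T_1\otimes M)=0$. In
total degree $0$ we obtain
$$h^0(\cO_{X_y}\otimes M)+h^1(T_1\otimes M)=\dim H^0(X,C\otimes M).$$
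For $M=\omega_X$ the right side is $0$, because $r\geq1$. For $M=\cO_X$ it is $1$,
and $h^0(\cO_{X_y})\geq1$. Thus $H^1(T_1\otimes M)=0$ in both cases.

It follows that the polynomial $\chi(T_1\otimes\omega_X^{-m})$ vanishes at $m=0$
and $m=-1$. Its degree is at most one, so it vanishes identically. Since
$\omega_X^{-1}$ is ample on $X_y$, we conclude that $T_1=0$.
\eop

\section{Del Pezzo fibrations of small degree.}

This section contains the proof of Theorem \ref{delpezzo}. By Lemma \ref{base},
the base is factorial and Gorenstein. Put $L=\omega_X^{-1}$ and let $d\leq2$ be
the degree of $f$. Beyond the Gorenstein property, we shall use factoriality only
through the following statement:
\begin{equation}
\label{det}
\mbox{the reflexive determinant of $f_*L$ is invertible.}
\end{equation}
Unlike factoriality, both properties survive the replacement of $Y$ by an
\'etale neighbourhood of a point.

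Suppose that $f$ is not flat at some point of $X_y$. We shall contradict
(\ref{det}) in four steps.

\proofof{Theorem \ref{delpezzo}}

\begin{Step}
The reduced fibre $F=(X_y)_{\rm red}$ is irreducible, $L^2\cdot F=1$ and $d=2$.
After shrinking $Y$, there are a finite $Y$-morphism $g:X\to Y\times\PP^2$ and a
point $x\in F$ at which $f$ is not flat and $g$ has local degree two.
\end{Step}

Choose $g$ by Lemma \ref{projection}, with $g^*\cO(1)\cong L^a$. Its degree is
$a^2d$. Let $F_1,\dots,F_s$ be the components of $F$; they are all surfaces. By
Theorem \ref{purity}, we may assume that $f$ is not flat at any point of $F_1$.

For general $p\in\PP^2$, the set $g^{-1}(y,p)$ has $a^2(L^2\cdot F_i)$ points on
$F_i$, and none of them lies on two components. The local analytic degrees of $g$
at these points add up to $a^2d$. At a point of local degree one, $g$ is a local
isomorphism because its target is normal, and so $f$ is flat there. Hence the
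local degree is at least two on $F_1$, and
$$2\,L^2\cdot F_1+\sum_{i\geq2}L^2\cdot F_i\ \leq\ d\ \leq\ 2.$$
All the intersection numbers are positive integers. So equality holds throughout,
and any $x\in g^{-1}(y,p)$ has the required properties.

\begin{Step}
After an \'etale base change, there is a double cover $\pi:Y'\to Y$, \'etale over
$Y_\reg$, with $Y'$ normal and Gorenstein and with a single point $y'$ over $y$,
such that
\begin{equation}
\label{product}
(X,x)\cong(Y',y')\times(\CC^2,0)
\end{equation}
as analytic germs over $Y$. Writing $\pi_*\cO_{Y'}=\cO_Y\oplus N$, the reflexive
rank one sheaf $N$ is not invertible at $y$.
\end{Step}

Let $A$ and $B$ be the analytic local rings of $X$ at $x$ and of $Y\times\PP^2$ at
$(y,p)$. The Galois involution splits $A$ as $B\oplus A^-$. The module $A^-$ is
torsion-free of rank one. It is not free, because $f$ is not flat at $x$. Let
$\varepsilon:A\to B$ be the projection, that is, half of the trace.

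Both rings are Gorenstein, so ${\rm Hom}_B(A,B)$ is a free $A$-module of rank one.
As $A$ is local, this module has a generator $\psi$ which is either invariant or
anti-invariant. Write $\varepsilon=c\psi$ with $c\in A$, so that $\psi(c)=1$. If
$\psi$ were anti-invariant, it would vanish on $B$ and map $A^-$ onto $B$, and
$A^-$ would be free. So $\psi$ is invariant. It is then a $B$-multiple of
$\varepsilon$, and $\varepsilon$ itself is a generator. In other words, the trace
form identifies $A$ with ${\rm Hom}_B(A,B)$.

Choose a small representative $X^\circ\to U\times\Delta$ of the germ of $g$, where
$U$ is a neighbourhood of $y$ and $\Delta$ is a bidisc centred at $p$. Over
$U_\reg\times\Delta$ this finite map is flat, since $X$ is Cohen--Macaulay, and its
trace form is nondegenerate. So it is an unramified double covering there. As
$\Delta$ is contractible, this covering is the product of $\Delta$ with its
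restriction to $U_\reg\times\{p\}$.

The scheme $g^{-1}(Y\times\{p\})$ is finite over $Y$. After an \'etale base change,
it has an open and closed subscheme $Y'$ whose only point over $y$ is $y'=x$. It is
locally cut out in $X$ by two equations and has codimension two, so it is
Gorenstein. After shrinking $Y$, it is connected and \'etale of degree two over
$Y_\reg$. By Serre's criterion it is normal. The two sides of (\ref{product}) are
now normal finite covers of $U\times\Delta$ which agree over $U_\reg\times\Delta$,
so they are isomorphic. If $N$ were invertible at $y$, then (\ref{product}) would
make $f$ flat at $x$.

\begin{Step}
Let $h:X'\to X$ be the normalization of $X$ in the field
$\CC(X)\otimes_{\CC(Y)}\CC(Y')$. Then $f':X'\to Y'$ is a Gorenstein fibration, flat
over a neighbourhood of $y'$.
\end{Step}

The tensor product is a field because the generic fibre of $f$ is geometrically
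integral. The double cover $h$ is \'etale over $f^{-1}(Y_\reg)$, hence in
codimension one. So $\omega_{X'}=h^*\omega_X$, and $X'$ is klt (\cite{KM},
Proposition 5.20) and Gorenstein. The general fibre of $f'$ is that of $f$, and $Y'$
is normal, so all fibres of $f'$ are connected. Thus $f'$ is a Gorenstein fibration.

Let $\sigma$ denote the involutions of $X'$ and $Y'$. By (\ref{product}), the map
$X^\circ\to Y$ factors through $Y'$. Hence $h$ has a section over $X^\circ$. Since
$X'$ is normal, $h^{-1}(X^\circ)$ consists of two disjoint copies of $X^\circ$,
exchanged by $\sigma$. On each of them $f'$ is smooth, again by (\ref{product}).

Every component of the fibre $Z=X'_{y'}$ maps onto $F$, so it contains a point over
$x$. The set of points of $Z$ at which $f'$ is not flat therefore has dimension at
most one. By Theorem \ref{purity} it is empty.

\begin{Step}
Near $y$ we have $f_*L\cong\cO_Y^{\oplus2}\oplus N$.
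\end{Step}

Shrink $Y$ so that $f'$ is flat. Put $L'=h^*L$, with its natural action of
$\sigma$. Let ${\cal A}$ be the anti-invariant part of $h_*\cO_Z$, and put
$$b(m)=\chi({\cal A}\otimes L^m)=\sum_i(-1)^i\dim H^i(Z,L'^m)^-,$$
where the minus sign denotes the anti-invariant part. By the local description in
Step 3, the sheaf ${\cal A}$ is analytically isomorphic to $\cO_F$ near $x$. So it
has length one at the generic point of $F$. Since $L^2\cdot F=1$, the polynomial
$b(m)$ has leading term $m^2/2$.

For $m=0,-1,1$, Lemma \ref{images} shows that $Rf'_*L'^m$ has a single cohomology
sheaf $V_m$, in degree $0,2,0$ respectively. These sheaves are locally free. Indeed
$V_0=\cO_{Y'}$, $V_{-1}\cong\omega_{Y'}$, and for $V_1$ this follows from the
flatness of $f'$. By base change, $V_m\otimes\CC(y')$ is the only nonzero cohomology
group of $L'^m$ on $Z$. Its anti-invariant part thus has dimension $b(m)$.

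Lift a basis of eigenvectors of $V_m\otimes\CC(y')$ to a local basis of $V_m$
consisting of eigenvectors. This shows that, near $y$,
$$(\pi_*V_m)^\sigma\cong\cO_Y^{\oplus a(m)}\oplus N^{\oplus b(m)}$$
for some $a(m)$. On the other hand $(h_*L'^m)^\sigma=L^m$. So for $m=0,-1,1$ the
left side is $\cO_Y$, $\omega_Y$ and $f_*L$ respectively. The first two of these are
invertible and $N$ is not, whence $b(0)=b(-1)=0$. Therefore
$$b(m)=\frac{m(m+1)}2,\qquad b(1)=1.$$
The rank of $f_*L$ is $d+1=3$, which proves the claim.

\medskip

By Step 4, the reflexive determinant of $f_*L$ is isomorphic to $N$ near $y$. By
Step 2 it is not invertible. This contradicts (\ref{det}).
\eop

\section{A fibration in cubics.}

We now prove Theorem \ref{cubic}. Recall that if a finite group $G$ acts on a smooth
projective variety $T$, then a $G$-linearized line bundle descends to $T/G$ if and
only if every stabilizer acts trivially on the corresponding fibre. If the action is
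free in codimension one, then $T/G$ is factorial if and only if every $G$-linearized
line bundle descends.

We also need the Noether--Lefschetz theorem of Ravindra and Srinivas (\cite{RS},
Theorem 1), in the following form. {\it Let $V$ be a normal projective threefold and
$H$ a very ample line bundle with $\omega_V\otimes H$ globally generated. For a very
general $Y\in|H|$, the restriction ${\rm Cl}(V)\to{\rm Cl}(Y)$ is an isomorphism.}

Let $\zeta$ be a primitive cube root of unity. For $r\geq2$ consider the Fermat cubic
$$S_r=\{x^3+y^3+u_1^3+\dots+u_r^3=0\}\subset\PP^{r+1}.$$
The symmetric group $G$ of order six acts on it through the generators
$$\gamma(x,y,u)=(\zeta x,\zeta^2y,u),\qquad\tau(x,y,u)=(y,x,u).$$
The fixed locus of $\gamma$ is $\Phi_r=S_r\cap\{x=y=0\}$. It is fixed pointwise by
all of $G$, and $\gamma$ acts on its normal spaces with eigenvalues $\zeta,\zeta^2$.
The set $\Phi_2$ consists of three points. Since $\CC[x,y]^G=\CC[xy,x^3+y^3]$, we have
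\begin{equation}
\label{weighted}
S_r/G\cong{\rm Proj}\,\CC[xy,u_1,\dots,u_r]=\PP(2,1,\dots,1).
\end{equation}
Let $G$ also act on an elliptic curve $E$, with $\gamma$ acting trivially and $\tau$
acting as the translation by a point of order two.

\proofof{Theorem \ref{cubic}}
\setcounter{Step}{0}

\begin{Step}
The threefold $V=(E\times S_2)/G$ is factorial.
\end{Step}

The elements of order two act freely. The points with nontrivial stabilizer form the
three curves $E\times\{v\}$, $v\in\Phi_2$, and their stabilizer is generated by
$\gamma$. Take a $G$-linearized line bundle. Along one of these curves, $\gamma$ acts
on it by a constant $\lambda$ with $\lambda^3=1$. The curve is stable under $\tau$, and
$\tau\gamma\tau^{-1}=\gamma^{-1}$. Hence $\lambda=\lambda^{-1}$, so $\lambda=1$ and the
bundle descends.

\begin{Step}
There is a smooth projective surface $T$ with an action of $G$, free outside a nonempty
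finite set, such that $Y=T/G$ is factorial. At each point of this set the stabilizer is
generated by $\gamma$, which acts on the tangent plane with eigenvalues
$\zeta,\zeta^2$.
\end{Step}

Let $Y\subset V$ be a very general member of a sufficiently ample linear system, and
let $T$ be its inverse image in $E\times S_2$. By Bertini's theorem, $T$ is smooth,
connected and transversal to the three curves of Step 1. It meets them because it is
ample. This gives the statement about stabilizers. By Step 1 and the theorem of
Ravindra and Srinivas, every divisor class on $Y$ is the restriction of a Cartier class
on $V$.

\begin{Step}
The variety $X=(T\times S_r)/G$ is factorial and terminal, and $\rho(X)=\rho(Y)+1$.
\end{Step}

Analytically, each singularity of $X$ is the product of $\CC^{r-2}$ with the quotient
singularity $\frac13(1,1,2,2)$. Both nontrivial elements of the stabilizer have
determinant one and age two. So $X$ is Gorenstein, and it is terminal by the Reid--Tai
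criterion.

Since $H^1(S_r,\cO)=0$, we have
${\rm Pic}(T\times S_r)={\rm Pic}(T)\oplus{\rm Pic}(S_r)$. The group ${\rm Pic}(S_r)$ is
free of finite rank, and its invariant part has rank one by (\ref{weighted}). The class
of $\cO(1)$ is primitive, as $S_r$ contains a line. Hence ${\rm Pic}(S_r)^G$ is
generated by $\cO(1)$. Taking invariants in the real N\'eron--Severi space gives
$\rho(X)=\rho(Y)+1$.

Give $\cO(1)$ its natural linearization. Then $\gamma$ acts trivially on it over
$\Phi_r$, so its pull-back to $T\times S_r$ descends to a line bundle $L$ on $X$. By the
previous paragraph, any $G$-linearized line bundle on $T\times S_r$ is the tensor product
of a power of $\cO(1)$ with the pull-back of a $G$-linearized line bundle on $T$. The
latter descends to $Y$ by Step 2. Therefore $X$ is factorial.

\begin{Step}
The projection $f:X\to Y$ has the remaining properties.
\end{Step}

Its fibres are connected of dimension $r$, and the general one is $S_r$. The quotient map
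$T\times S_r\to X$ is \'etale in codimension one, and $\omega_{S_r}\cong\cO(1-r)$. Hence
$L$ and $-K_X$ are $f$-ample, and $f$ is a Gorenstein fibration. The bundle
$\omega_X\otimes L^{r-1}$ is numerically trivial on the fibres, so it is a pull-back
from $Y$.

Finally, let $v\in T$ be a fixed point of $\gamma$ and let $w\in S_r\setminus\Phi_r$.
The point $(v,w)$ has trivial stabilizer, so its image is a smooth point of $X$. It is
mapped by $f$ to a singular point of $Y$, of type $A_2$. Regularity descends along flat
local homomorphisms, so $f$ is not flat.
\eop

\end{document}
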